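\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ld}{\ell_\Delta}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title[On the Dynnikov--Wiest theorem]{A short proof of the
Dynnikov--Wiest theorem on the complexity of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynnikov and Wiest showed that the $\Delta$-length of a braid is
comparable to the logarithm of the size of its curve diagram, with a
constant linear in the number of strands. We give a short proof, with
the same constants. The diagram is first redrawn so that its lower half
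is a single family of nested arcs. It can then be untangled by repeating
one move, which is a product of three powers of half-twists.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

A braid $\beta\in B_n$ can be recorded in two ways, and each record has
a natural size.

One may write $\beta$ as a word in the half-twists $\Delta_{ij}$ of
consecutive strands. If a power $\Delta_{ij}^k$ is charged
$\log_2(|k|+1)$, then the price of the cheapest word is the
\emph{$\Delta$-length} of $\beta$.

One may also let $\beta$ act on the disk with $n$ punctures and draw the
image of a standard system of arcs. The logarithm of the factor by which
$\beta$ multiplies the number of crossings with the real axis is the
\emph{complexity} of $\beta$.

Dynnikov and Wiest \cite{DW} proved that these two quantities are
comparable. The hard direction is to untangle a given diagram by a word
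of small $\Delta$-length. They group parallel arcs into strips, shrink
the strips by the Euclidean algorithm of Agol, Hass, and Thurston
\cite{AHT}, and relax the picture by a braid after each step. Most of
their work goes into these relaxations. A strip may meet the axis from
either side and may cross it several times, and their bound linear in
$n$ uses an auxiliary puncture, a class of ``almost relaxed'' strip
systems, and six cases \cite[Sections 2.3 and 2.4]{DW}.

The purpose of this note is to remove that work. Before starting, we
replace the axis by a line that doubles back on itself. This leaves the
generators $\Delta_{ij}$ unchanged. With respect to the new line, all
the strips lie above the axis, and below it there is only one family of
nested arcs. Every step of the Euclidean algorithm now carries one block
of punctures along two semicircles, possibly after some full twists, and
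returns a picture of the same kind. The braid can be read off at once,
and nothing remains to be relaxed.

The ingredients have several sources. Opening a curve system so that its
lower half becomes a ``rainbow'' is a familiar device for meanders
\cite{DGG,KL}, and Karnauhova and Liebscher \cite{KL} count the
components of certain rainbow meanders by Euclid-like retractions. The
underlying induction is that of Rauzy \cite{Rauzy}, accelerated as in
\cite{Zorich,AHT}. Semicircular moves of punctures appear in
\cite{Wi,DW}. The potential that counts our steps is the one of
\cite[Definition 2.8 and Lemma 2.9]{DW}; we prove the few lines about it
that we need. Our contribution is the observation that in rainbow
position the induction itself spells a short $\Delta$-word, together
with the estimates that turn this into the theorem. Related
simplification procedures on general surfaces are given in
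\cite{EN,Bell,Dyn,LY}. As far as we know, they do not yield the linear
bound on the $\Delta$-length. We use only standard facts about isotopy
of arcs, for which see \cite{FGRRW}.

Section~\ref{S:statement} contains the definitions and the theorem, and
Section~\ref{S:proof} the complete proof. In Section~\ref{S:lam}, which
is not needed for the theorem, the same argument is applied to arbitrary
integral laminations.

\section{An example and the statement of the theorem}\label{S:statement}

Let $n\geq2$, and let $D_n$ be a round disk centered on the real axis,
with punctures $p_1<\dots<p_n$ on the axis. We view $B_n$ as the mapping
class group of $D_n$ relative to the boundary. Let $E$ be the union of
vertical chords $E_1,\dots,E_{n-1}$, where $E_i$ passes between $p_i$
and $p_{i+1}$. The \emph{curve diagram} of $\beta$ is $\beta\cdot E$,
taken up to isotopy. Its \emph{norm} $\|\beta\cdot E\|$ is the least
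possible number of crossings with the axis. The minimum is attained when
the diagram is \emph{tight}, that is, transverse to the axis and forming
no puncture-free bigon with it.

For $i<j$, the half-twist
$\Delta_{ij}=(\sigma_i\cdots\sigma_{j-1})(\sigma_i\cdots\sigma_{j-2})
\cdots\sigma_i$ turns a round disk containing exactly $p_i,\dots,p_j$
through the angle $\pi$.

\begin{definition}
The \emph{$\Delta$-length} and the \emph{complexity} of $\beta\in B_n$
are
\begin{align*}
\ld(\beta)&=\min\Bigl\{\sum_{t=1}^s\log_2(|k_t|+1)\ \Bigm|\
\beta=\Delta_{i_1j_1}^{k_1}\cdots\Delta_{i_sj_s}^{k_s}\Bigr\},\\
c(\beta)&=\log_2\|\beta\cdot E\|-\log_2(n-1).
\end{align*}
\end{definition}

Merging two adjacent powers of one generator never raises the sum, so
this agrees with the definition in \cite{DW}. Clearly $\ld$ is
subadditive and $\ld(\beta^{-1})=\ld(\beta)$.

\begin{example}
We have $\|\sigma_1^k\cdot E\|=n-1+2|k|$. So $c(\sigma_1^k)$ grows like
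$\log_2|k|$, which explains the price of a power. Moreover
$\ld(\sigma_1)=1$, while $c(\sigma_1)=\log_2\frac{n+1}{n-1}$ is of order
$1/n$. The factor $n$ in the next theorem is therefore necessary.
\end{example}

\begin{theorem}[{\cite[Theorem 1.3]{DW}}]\label{T:main}
For all $n\geq2$ and all $\beta\in B_n$,
$$c(\beta)\leq\log_23\cdot\ld(\beta)\qquad\text{and}\qquad
\ld(\beta)\leq9n\cdot c(\beta).$$
\end{theorem}

\begin{remark}
In \cite{DW} the second inequality is derived from the bound
$9n\log_2\|\beta\cdot E\|$, which exceeds $9n\cdot c(\beta)$ by
$9n\log_2(n-1)$. We prove the inequality as stated, with no additive
term.
\end{remark}

\section{Proof of the theorem}\label{S:proof}

\subsection{Curve diagrams and their bands}

The arc $\beta\cdot E_i$ joins the upper boundary semicircle to the
lower one and has exactly $i$ punctures on its left. Hence it crosses
the axis an odd number of times, and if it crosses only once it is
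isotopic to $E_i$. If this happens for all $i$, then $\beta=1$, because
$E$ cuts $D_n$ into once-punctured disks.

\begin{proof}[Proof of the first inequality]
Let $L$ be a tight curve diagram with $s$ crossings on $[p_i,p_j]$, and
let $K$ be a thin neighborhood of this segment. In suitable coordinates
preserving the axis, $K$ is a round disk, and $L$ meets a collar around
$K$ in $2s$ radial segments off the axis. The braid $\Delta_{ij}^k$
rotates $K$ through $k\pi$, which preserves the axis, and turns each
radial segment into a spiral with $|k|$ crossings. Thus
$$\|\Delta_{ij}^k\cdot L\|\leq(2|k|+1)\|L\|
\leq(|k|+1)^{\log_23}\|L\|.$$
The last step holds because the convex function $(y+1)^{\log_23}$ equals
$2y+1$ at $y=0$ and $y=1$. Apply this to each factor of a cheapest word
for $\beta$.
\end{proof}

Now let $L=\beta\cdot E$ be tight. The axis cuts $L$ into
$\|L\|+n-1$ \emph{pieces}. Regard each half of $D_n$ as an $(n+2)$-gon
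whose corners are the punctures and the two ends of the diameter. By
tightness, every piece joins two different sides of its polygon. A
\emph{band} is the set of all pieces joining a given pair of sides in a
given half, provided this set is not empty. Its \emph{width} is the
number of these pieces. A piece lying between two pieces of a band
belongs to that band, so the ends of a band are consecutive on both of
its sides.

\begin{lemma}\label{L:count}
There are at most $3n$ bands.
\end{lemma}

\begin{proof}
In each half, the bands joining non-adjacent sides give non-crossing
diagonals of the dual $(n+2)$-gon, so there are at most $n-1$ of them.
Any other band cuts off a corner. No corner is cut off in both halves.
Otherwise the two innermost pieces would form either a circle around one
puncture or an arc cutting off a puncture-free disk, and $L$ has no such
component. The total is at most $2(n-1)+(n+2)=3n$.
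\end{proof}

The second inequality will follow from Lemma~\ref{L:count} and the next
statement.

\begin{prop}\label{P:key}
If the bands of $\beta\cdot E$ have widths $w_1,\dots,w_b$, then
$$\ld(\beta)\leq3\sum_{i=1}^b\log_2(2w_i).$$
\end{prop}

\subsection{Opening a diagram}

From now on the punctures may sit anywhere on the axis; sliding them
along it identifies all such positions. A motion of the punctures that
begins and ends on the axis traces a braid, and a diagram dragged along
by the motion is acted on by this braid. The \emph{cost} of the motion
is the $\Delta$-length of the braid.

\begin{definition}
A system of disjoint arcs transverse to the axis, not necessarily tight,
is \emph{open} if it has the following form. Below the axis it consists
of $m\geq0$ nested arcs, called the \emph{rainbow}, and of segments
running from the axis to the boundary, called \emph{tails}. There are
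$n-1$ tails on each side of the rainbow. Above the axis it consists of
\emph{upper arcs} with both ends on the axis.

The crossings with the axis are called \emph{vertices}. They form four
consecutive groups: the left tails, the left ends of the rainbow, its
right ends, and the right tails. We require the upper arcs to be
partitioned into \emph{bands} subject to the following condition.
\begin{itemize}
\item[(B)] A band of width $w$ consists of $w$ nested arcs joining two
disjoint runs of $w$ consecutive vertices. Each run lies in one of the
four groups, and the segment it spans, called a \emph{base}, contains no
puncture.
\end{itemize}
\end{definition}

Let $R_0$ be the path that starts on the boundary between the left and
the right tails, rises to a point of the axis to the left of all
punctures, and then follows the axis to the right.

\begin{lemma}\label{L:open}
There is a homeomorphism $h$ of $D_n$, commuting with the action of
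$B_n$, that takes $L$ to an open diagram with bands of widths
$w_1,\dots,w_b$. It takes the diameter to $R_0$, up to an isotopy in
which the ends of the path avoid those of the diagram.
\end{lemma}

\begin{proof}
Draw an arc $R$ as in Figure~\ref{F:open}. It starts on the boundary
just above the right end of the diameter and runs close to the upper
semicircle to the left end. It then follows the diameter through all
punctures and crossings, makes a U-turn, and comes back just below the
diameter. Finally it runs close to the lower semicircle and stops on the
boundary just below the right end.

The arc $R$ divides the disk into a thick part and a thin part. The
thick part contains the pieces of $L$, slightly shortened. The thin part
contains $\|L\|$ short segments nested around the U-turn and $2(n-1)$
short segments leading to the boundary.

Let $h$ be an orientation-preserving homeomorphism that is the identity
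near $[p_1,p_n]$ and takes $R$ to the diameter. It takes the thick part
to the upper half-disk, so $h(L)$ is open. Each base comes from a single
side of one of the two polygons, which gives (B). Each $\Delta_{ij}$ can
be supported near $[p_1,p_n]$, so it commutes with $h$. Lastly, the old
diameter starts in the thin part between the two families of tails,
follows $R$ through the punctures, and ends in the thick part. Its image
is therefore isotopic to $R_0$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[gray] (0,0) circle (2);
\foreach \x in {-.45,.45} \draw (\x,-1.95)--(\x,1.95);
\draw[very thick,rounded corners=2pt]
 (8:2)--(12:1.8) arc (12:172:1.8) --(-1.6,0)--(1.5,0)--(1.5,-.25)
 --(-1.6,-.25)--(195:1.8) arc (195:345:1.8) --(349:2);
\foreach \x in {-.9,0,.9} \fill (\x,0) circle (2.5pt);
\node at (-1.15,.9) {$R$};
\begin{scope}[shift={(3,0)},scale=.75]
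\draw[very thick] (.2,0)--(8.8,0);
\foreach \x in {1,2,7,8} \draw (\x,0)--(\x,-2);
\foreach \r in {.5,1.5}{
 \draw (2.5-\r,0) arc (180:0:\r);
 \draw (6.5-\r,0) arc (180:0:\r);
 \draw (4.5-\r,0) arc (180:360:\r);}
\foreach \x in {2.5,3.5,4.4} \fill (\x,0) circle (3.3pt);
\end{scope}
\end{tikzpicture}
\caption{The arc $R$ and the resulting open diagram, for $L=E$ and
$n=3$.}\label{F:open}
\end{figure}

\subsection{Sliding punctures along a band}

Suppose that a block $X$ of consecutive punctures travels along
concentric semicircles to a puncture-free segment, passing over (or
under) a block $A$. This \emph{semicircular move} is the half-twist of
$X\cup A$ followed by the opposite half-twist of $A$. It costs at most
$2$, and at most $1$ if $A$ is empty.

Consider an open diagram with $m>0$. The two ends of the innermost
rainbow arc lie in two bases, which we call \emph{central}. They belong
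to different bands, since otherwise the diagram would have a closed
component. Let these bands be $U$ and $V$, of widths $u\leq v$. We
describe the case where the central base of $V$ is the right-hand one;
the other case is its mirror image. Call this base \emph{near}, and the
other base of $V$ \emph{far}. By (B) we have $v\leq m$. Let $Y$ be the
open segment between the two bases of $V$.

Let $X$ be the longest open segment of the axis that ends at the left
end of the near base, misses the far base, contains every base that it
meets, and contains at most $v$ vertices. Let $t$ be the number of its
vertices, so that $u\leq t\leq v$. Put $A=Y\setminus X$. We also use the
letters $X$, $Y$, $A$ for the blocks of punctures in these segments.

From the vertices of $X$, follow the diagram through the $t$ innermost
rainbow arcs to the near base, and then through $t$ arcs of $V$ to the
far base. These $t$ paths are parallel, and by (B) they enclose no
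punctures after leaving $X$. A \emph{slide} consists of two operations;
see Figure~\ref{F:slide}.
\begin{enumerate}
\item Move the punctures of $X$ alongside these paths to their far ends.
Those lying before the first or after the last vertex of $X$ stay close
to the first or last path. The diagram is not touched.
\item The $t$ innermost rainbow arcs now enclose no puncture. Push them
across the axis into the upper half-disk.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\draw[gray] (-1,0)--(10.5,0);
\foreach \r in {.5,1.5,2.5} \draw (2.5-\r,0) arc (180:360:\r);
\foreach \r in {1.25,2.25,3.25} \draw (6.25-\r,0) arc (180:0:\r);
\foreach \x in {0,1,2} \draw (\x,0)--(\x,1.2);
\foreach \x in {7.5,8.5,9.5} \draw (\x,0)--(\x,-1.2);
\foreach \x in {1.5,5.9,6.6} \fill (\x,0) circle (3.5pt);
\draw[dashed,->] (1.5,0) arc (180:360:1) arc (180:0:2.75);
\node at (1.5,1.7) {$X$};
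\node at (6.25,-.6) {$A$};
\node at (9.2,2.6) {$V$};
\end{tikzpicture}
\caption{A slide with $v=3$ and $t=2$. The dashed line is the path of a
puncture of $X$.}\label{F:slide}
\end{figure}

The result is an open diagram with $m-t$ rainbow arcs. Each upper arc
that ended in $X$ has been prolonged to the far base. So the segment
$X$, with its bases and punctures in their original order, has taken the
place of $t$ vertices at one end of the far base. Write $|$ for the
middle of the rainbow and $[v]$ for a base of $V$. According as the far
base lies on the right or on the left, the axis changes by
\begin{equation}\label{E:slide}
\begin{aligned}
X\,|\,[v]\,A\,[v]\quad&\longmapsto\quad |\,[v-t]\,A\,[v-t]\,X,\\
[v]\,A\,X\,|\,[v]\quad&\longmapsto\quad [v-t]\,X\,A\,|\,[v-t].
\end{aligned}
\end{equation}
In particular (B) still holds. The band $V$ now has width $v-t$, and
disappears if $t=v$. All other bands keep their widths. The punctures of
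$X$ have made two semicircular moves, the first past no punctures and
the second past $A$. Hence a slide costs at most $3$.

A \emph{round} consists of sliding along $V$ repeatedly, until $V$
either disappears or becomes strictly narrower than the other central
band.

\begin{lemma}\label{L:round}
Suppose that a round consists of $q$ slides and reduces the width of $V$
from $v$ to $r\geq0$. Then $v\geq qu+r$, and the round costs at most
$3+\log_2q$.
\end{lemma}

\begin{proof}
Consider a slide after which $V$ survives. In this slide $t<m$, so $X$
is bounded on the left by a base $Z$. Suppose that $Z$ is not the far
base. By the maximality of $X$, it is then wider than what remains of
$V$. By \eqref{E:slide} it becomes the left central base, so the round
ends.

Thus in every slide but the last, $Z$ is the far base, which means that
$X=Y$. By \eqref{E:slide}, such a slide reproduces the contents of $Y$,
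and $U$ stays central. Therefore each of the $q$ slides has $t\geq u$,
and $v\geq qu+r$.

It remains to bound the cost when $q>1$. The far base is then on the
left, so all the semicircles are traveled counterclockwise. Write
$\Delta_S$ for the counterclockwise half-twist of a block $S$ in its
current position. Each of the first $q-1$ slides is $\Delta_Y^2$. The
last one is $\Delta_X$, then $\Delta_Y$, then $\Delta_A^{-1}$, with
$X\subset Y$. The full twist $\Delta_Y^2$ commutes with $\Delta_X$, so
the whole round is
$$\Delta_A^{-1}\,\Delta_Y^{2q-1}\,\Delta_X.$$
It costs at most $1+\log_2(2q)+1=3+\log_2q$.
\end{proof}

\subsection{The total cost}

Following \cite{DW}, assign to an open diagram the potential
$$\Phi=\sum_{\text{bands}}\log_2(2\cdot\text{width})-\frac12\log_2u,$$
where $u$ is the width of the narrower central band, and $u=1$ if $m=0$.

\begin{lemma}\label{L:drop}
The cost of a round is at most three times the decrease of $\Phi$.
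\end{lemma}

\begin{proof}
By Lemma~\ref{L:round}, it is enough to show that $\Phi$ decreases by at
least $1+\frac12\log_2q$. If $r>0$, then the new value of $u$ is $r$.
Since $v\geq qu+r\geq2\sqrt{qur}$, the decrease is
$$\log_2\frac vr-\frac12\log_2u+\frac12\log_2r
=\log_2\frac v{\sqrt{ur}}\geq1+\frac12\log_2q.$$
If $r=0$, the decrease is at least $\log_2(2v)-\frac12\log_2u$, which is
at least $1+\log_2q$ because $v\geq qu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Open the diagram by Lemma~\ref{L:open}. Its potential $\Phi_0$ is at
most $\sum_i\log_2(2w_i)$. Every round decreases $m$, so after finitely
many rounds we have $m=0$.

Each component then consists of a left tail, one upper arc, and a right
tail. The $n-1$ upper arcs are nested, and each of the $n$ complementary
regions contains one puncture. By (B) all bands have width one, so
$\Phi=n-1$. By Lemma~\ref{L:drop} the cost so far is at most
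$3(\Phi_0-(n-1))$.

Each region except the innermost one meets the axis in a left and a
right interval. If its puncture is in the left interval, bring it to the
right one by a semicircular move inside the region. This costs at most
$2(n-1)$ in all. Now $R_0$ can be drawn so that it crosses each
component exactly once.

Let $\alpha$ be the braid traced by the entire motion. By
Lemma~\ref{L:open}, each component of $\alpha\beta\cdot E$ can be made
to cross the diameter once. Hence $\alpha\beta=1$, and
$\ld(\beta)=\ld(\alpha)\leq3\Phi_0$.
\end{proof}

\subsection{From widths to complexity}

\begin{proof}[Proof of the second inequality]
Put $N=\|\beta\cdot E\|$, $a=n-1$, and $x=N/a\geq1$. Then
$c(\beta)=\log_2x$ and $\sum_iw_i=N+a=a(x+1)$.

\smallskip\noindent\emph{Case $x\geq4$.}
For any $y\geq e$ we have $\ln(2w_i/y)\leq2w_i/y-1$. Summing over the at
most $3n$ bands gives
\begin{equation}\label{E:tangent}
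\sum_i\ln(2w_i)\leq3n(\ln y-1)+\frac2y\sum_iw_i.
\end{equation}
For $y=x$ the last term is $2a(x+1)/x\leq3n$. Thus
$\sum_i\log_2(2w_i)\leq3n\log_2x$, and Proposition~\ref{P:key} gives
$\ld(\beta)\leq9n\cdot c(\beta)$.

\smallskip\noindent\emph{Case $x\leq4$.}
We first show by induction on $n$ that every braid satisfies
\begin{equation}\label{E:linear}
\ld(\beta)\leq6(N-a).
\end{equation}
For one strand both sides vanish. If every component of the tight
diagram crosses the axis at least three times, then $N\geq3a$. Since
$\log_2(2w)\leq w$ for positive integers $w$, Proposition~\ref{P:key}
gives $\ld(\beta)\leq3(N+a)\leq6(N-a)$.

Otherwise some $\beta\cdot E_i$ crosses the axis once and is isotopic to
$E_i$. Then $\beta$ is the product of a braid on the first $i$ strands
and a braid on the last $n-i$ strands. Their tight diagrams are the
parts of $\beta\cdot E$ on the two sides of this arc. So $N-a$ is the
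sum of the corresponding quantities for the two factors, and
\eqref{E:linear} follows by induction.

Finally, $6(x-1)\leq9\log_2x$ on $[1,4]$, since equality holds at both
ends and the logarithm is concave. Hence
$\ld(\beta)\leq6a(x-1)\leq9n\cdot c(\beta)$.
\end{proof}

\section{An application to integral laminations}\label{S:lam}

Dynnikov and Wiest also untangle more general curve systems. An
\emph{integral lamination} is a non-empty finite union $L$ of disjoint
simple closed curves and proper arcs in $D_n$ with three properties:
each closed curve surrounds at least two punctures; no arc cuts off a
puncture-free disk; and half of the endpoints lie above the axis and
half below. The norm $\|L\|$ is defined as before. The lamination is
\emph{relaxed} if, in tight position, each component meets the axis at
most twice.

\begin{theorem}[{\cite[Theorem 2.5]{DW}}]
For every integral lamination $L$ there is a braid $\alpha$ such that
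$\alpha\cdot L$ is relaxed and $\ld(\alpha)\leq9n\log_2\|L\|$.
\end{theorem}

\begin{proof}
We may assume that $N=\|L\|\geq3$, since otherwise $L$ is relaxed. Let
$a$ be the number of arcs of $L$. Each arc meets the axis, so the total
width of the bands is $N+a\leq2N$. Lemmas~\ref{L:count} and~\ref{L:open}
hold with the same proofs, now with $a$ tails on each side. We perform
rounds as before, with two additions.

First, at the start of a round both central bases may belong to one
band. Its arcs then close up with rainbow arcs into nested circles.
Shrink these circles, with the punctures inside, to a small cluster.
From then on treat the cluster as a single puncture that is turned
rigidly by the half-twists, so that its circles always meet the axis
twice. This step costs nothing and decreases $m$. It does not increase
$\Phi$, because $\log_2(2u)\geq\frac12\log_2u$. We therefore reach $m=0$
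at a cost of at most $3\sum_i\log_2(2w_i)$.

Second, when $m=0$ an upper arc may join two tails on the same side. Fix
a point $O$ of the axis between the left and the right tails, away from
the punctures. The upper arcs passing over $O$ cut the upper half-disk
into regions. Each region meets the axis in an interval $I$ to the left
of $O$ and an interval $J$ to the right of $O$. By one semicircular
move, carry the punctures of $I$ to the very beginning of $J$, pushing
ahead of them the arcs with both ends in $I$. Each such arc then crosses
$J$ twice. At most $n$ regions contain punctures, so this costs at most
$2n$. Now the path $R_0$, rising at $O$, meets every component at most
twice, and the lamination is relaxed.

By \eqref{E:tangent} with $y=N$, the total cost is at most
$$9n\log_2N-\frac{9n-12}{\ln2}+2n.$$
This is at most $9n\log_2N$, since $n\geq2$.
\end{proof}

\end{document}
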